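\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathbf{H}_{2n}}
\newcommand{\B}[1]{\mathbf{B}_{#1}}
\newcommand{\X}{\mathbf{X}_n}
\newcommand{\G}{\mathbf{G}_n}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{A short proof of the presentation of Hilden's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Take $n$ unknotted, unlinked arcs in upper half-space with their ends on
  the boundary plane. The braids that extend to homeomorphisms preserving
  these arcs form Hilden's group. We give a short proof of Tawn's finite
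  presentation of this group. The relations are shown to control one free
  group of point pushes, and this lets us carry out a planar surgery
  argument directly on cosets of the presented group.
\end{abstract}

\section{Introduction}

Mark the points $1,2,\ldots,2n$ on a line in the plane $\R^2$ bounding the
upper half-space $H^3$. Write $d_i$ for the segment $[2i-1,2i]$, write $a_i$
for the vertical semicircle above it, and put $a_*=a_1\cup\cdots\cup a_n$.
The braid group $\B{2n}$ is the group of isotopy classes of compactly
supported homeomorphisms of the marked plane. Hilden's group $\Hil$ consists
of the classes that extend to homeomorphisms of the pair $(H^3,a_*)$.

Generators for the spherical version of this group are due to
Hilden~\cite{Hilden}, and its double cosets appear in Birman's theorem on
plat closures~\cite{Birman}. A finite presentation was found by
Tawn~\cite{Tawn} and independently by Brendle--Hatcher~\cite{BH}. Tawn works
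in the tradition of Hatcher--Thurston~\cite{HT} and Wajnryb~\cite{Wajnryb}.
He shows that a complex of disc systems is simply connected, proves the same
for a smaller complex, reads off a presentation from the stabilisers and
faces, and rewrites it to reach fourteen families of relations.
Brendle--Hatcher use general position in the space of configurations of
semicircles. They compare this with the space of all trivial arc systems by
a parametrised shrinking process and the Smale conjecture.

We prove Tawn's presentation (Theorem~\ref{main}) without quoting any result
of these papers. The new step is Proposition~\ref{one}, which treats all
ways of changing one member of a cut system at once. These changes come from
pushing one point around a planar surface. The pushes form a free group, so
they lift to the presented group with no relations to check, and a short
calculation shows that the lift does not depend on coordinates. This
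replaces the smaller complex, the edge stabilisers, the triangular faces and
the rewriting. Beyond the fact that the generators lie in $\Hil$, the only
three-dimensional input is the fundamental group of $H^3\setminus a_*$.

Several ideas are borrowed. The action on cut systems, its framed braid
stabiliser, and the device of doing one surgery on a whole path at a time
are from~\cite{Tawn}. Waves are a classical tool for handlebodies
(see~\cite{HH}), and Tawn's thesis~\cite{Thesis} uses
$\pi_1(H^3\setminus a_*)$ to recognise elements of $\Hil$. Point pushes
serve as generators of related groups in \cite{CM,Scharlemann}. The
calculation in Lemma~\ref{comb} is modelled on Artin's combing~\cite{Artin}.

Section~\ref{method} sets out the method and the standard facts we use.
Section~\ref{sets} contains the surgery, and Section~\ref{group} contains
the algebra. The two are combined in Section~\ref{proof}.

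\section{The method}\label{method}

Let a group $H$ act transitively on the left of a set $X$ with basepoint
$v_0$. Let $\phi\colon G\to H$ be a homomorphism, and let $F$ be a subgroup
of $G$ that $\phi$ maps isomorphically onto the stabiliser of $v_0$. Put
$Y=G/F$ and $y_0=F$, and define $\pi\colon Y\to X$ by
$\pi(gy_0)=\phi(g)v_0$.

\begin{lemma}\label{criterion}
  If $\pi$ is bijective then $\phi$ is an isomorphism.
\end{lemma}
\begin{proof}
  As $\pi$ is injective, $\ker\phi$ lies in $F$ and so is trivial. As $\pi$
  is surjective, $H=\phi(G)\phi(F)=\phi(G)$.
\end{proof}

We will apply this with $H=\Hil$ and with $G$ the group defined by Tawn's
relations. For $n=1$ both are $\B2$, so assume $n\ge2$.

Let $\sigma_i$ be the half twist about $[i,i+1]$. A \emph{chord} is a simple
arc in the plane that joins two marked points and meets no others, taken up
to isotopy. We use the change of coordinates principle
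\cite[\S1.3]{FM} and the following standard facts
\cite[Chapters 1, 4 and 9]{FM}.

\begin{itemize}
\item[(A)] The group $\B m$ has Artin's presentation on
  $\sigma_1,\ldots,\sigma_{m-1}$. The usual generators of the pure braid
  group show that the braids fixing the first point are generated by
  $\sigma_1^2,\sigma_2,\ldots,\sigma_{m-1}$.
\item[(B)] Pushing the point $2$ along loops identifies the free group
  $\pi_1(\R^2\setminus\{1,3,\ldots,2n\},2)$ with a subgroup of $\B{2n}$.
  The push around $1$ is $\sigma_1^2$, and the push along a simple loop
  around $3,\ldots,m+1$ is
  $\sigma_2\cdots\sigma_{m-1}\sigma_m^2\sigma_{m-1}\cdots\sigma_2$.
\item[(C)] Fix a complete hyperbolic metric of finite area on the punctured
  plane. Chords and essential simple closed curves have unique geodesic
  representatives, and distinct geodesics of these kinds meet in the least
  possible number of points.
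\end{itemize}

\section{The set $\X$}\label{sets}

\begin{definition}
  Let $v_0=\{d_1,\ldots,d_n\}$. A \emph{cut system} is a set of chords of
  the form $hv_0$ with $h\in\Hil$. The set of cut systems is denoted by
  $\X$.
\end{definition}

We represent chords by geodesics. Two chords \emph{cross} if they are
distinct and their interiors meet, and a cut system crosses a chord if one
of its members does. Let $c_i$ be the closed geodesic surrounding $d_i$ and
let $c=c_1\cup\cdots\cup c_n$. Write $|D|$ for the number of points in which
a chord $D$ meets $c$, and put $|v|=\sum_{D\in v}|D|$. A chord that misses
$c$ lies inside some $c_i$ and so equals $d_i$. Thus $|v|=0$ exactly when
$v=v_0$.

Orient the chords of a cut system $v$. The signed crossings of a loop
$\gamma$ in the punctured plane with these chords spell a cyclic word
$w_v(\gamma)$ in the free group on $v$.

\begin{lemma}\label{word}
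  The word $w_v(\gamma)$ represents the identity if and only if $\gamma$ is
  null-homotopic in $H^3\setminus a_*$.
\end{lemma}
\begin{proof}
  The half-discs bounded by the curves $a_i\cup d_i$ cut
  $H^3\setminus a_*$ into a simply connected piece. So the fundamental group
  is free on a basis dual to them, and $w_{v_0}(\gamma)$ is the conjugacy
  class of $\gamma$. For $v=hv_0$, apply an extension of $h$ to
  $(H^3,a_*)$.
\end{proof}

\begin{lemma}\label{surgery}
  Let $V$ be a finite set of cut systems, not all equal to $v_0$. There are
  a chord $D$ of some member of $V$ and a chord $D^*$ with the same ends
  such that $|D^*|<|D|$ and every member of $V$ that does not cross $D$ also
  does not cross $D^*$.
\end{lemma}
\begin{proof}
  A \emph{wave} for $v\in V$ is a subarc of $c$ whose interior misses $v$
  and whose ends are crossings of opposite sign with a single chord of $v$.
  Some $v\in V$ meets some $c_i$. Since $c_i$ is null-homotopic in
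  $H^3\setminus a_*$, two neighbouring letters of $w_v(c_i)$ cancel, so
  waves exist. Among the finitely many waves for all the members of $V$
  choose a shortest one, $\omega$. Say it is a wave for $v$ with ends on
  $D\in v$, and let $\delta$ be the segment of $D$ between these ends.

  The wave leaves $D$ and returns to it on the same side. Pushing $\delta$
  slightly to that side turns $\omega\cup\delta$ into a loop $\gamma$
  disjoint from $v$. By Lemma~\ref{word}, $w_{v'}(\gamma)$ is then trivial
  for \emph{every} cut system $v'$. Suppose that $v'\in V$ does not cross
  $D$. Then all letters of $w_{v'}(\gamma)$ come from the interior of
  $\omega$. If there were any, two consecutive ones along $\omega$ would
  cancel and give a shorter wave. Hence $v'$ misses the interior of
  $\omega$.

  Form $D^*$ from $D$ by putting $\omega$ in place of $\delta$. It can be
  pushed off $D$, keeping its ends fixed, and its interior then misses every
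  $v'$ as above. The two parts of $D\setminus\delta$ reach $\omega$ from the
  same side of $c$, so $D^*$ can also be pushed off $\omega$. This leaves at
  most $|D|-2$ intersections with $c$. By (C) both conclusions hold for the
  geodesic representative of $D^*$.
\end{proof}

\section{The group $\G$}\label{group}

\begin{definition}
  Let $\G$ be the group with generators $p_i,s_i$ for $1\le i<n$ and $t_i$
  for $1\le i\le n$, and the following relations, numbered as
  in~\cite{Tawn}.
  \begin{align}
    p_ip_j&=p_jp_i && |i-j|>1 \tag{P1}\\
    p_ip_jp_i&=p_jp_ip_j && |i-j|=1 \tag{P2}\\
    s_is_j&=s_js_i && |i-j|>1 \tag{P3}\\
    s_is_js_i&=s_js_is_j && |i-j|=1 \tag{P4}\\
    p_is_j&=s_jp_i && |i-j|>1 \tag{P5}\\
    p_is_{i+1}s_i&=s_{i+1}s_ip_{i+1} \tag{P6}\\
    p_{i+1}p_is_{i+1}&=s_ip_{i+1}p_i \tag{P7}\\
    p_{i+1}s_is_{i+1}&=s_is_{i+1}p_i \tag{P8}\\
    p_it_is_ip_i&=s_it_i \tag{P9}\\
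    p_it_j&=t_jp_i && j\ne i,i+1 \tag{P10}\\
    p_it_{i+1}&=t_ip_i \tag{P11}\\
    s_it_j&=t_js_i && j\ne i,i+1 \tag{P12}\\
    s_it_j&=t_ks_i && \{j,k\}=\{i,i+1\} \tag{P13}\\
    t_it_j&=t_jt_i \tag{P14}
  \end{align}
\end{definition}

For $0\le k<n$ put
\[ r_k=p_k\cdots p_1,\qquad u_k=s_k\cdots s_1,\qquad q_k=r_k^{-1}u_k, \]
so that $q_0=1$. Substituting $p_1=s_1q_1^{-1}$ turns (P9) for $i=1$ into
\begin{equation}\label{nine}
  q_1t_1q_1=t_1s_1^2 .
\end{equation}

\begin{lemma}\label{hom}
  There is a homomorphism $\phi\colon\G\to\Hil$ given by
  \[
    p_i\mapsto\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}^{-1}\sigma_{2i}^{-1},
    \qquad
    s_i\mapsto\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i},
    \qquad t_i\mapsto\sigma_{2i-1}.
  \]
  It sends $q_k$ to the push of the point $2$ around $d_2,\ldots,d_{k+1}$.
\end{lemma}
\begin{proof}
  These braids lie in $\Hil$ because they come from motions of the arcs.
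  Namely, $p_i$ passes one of $a_i,a_{i+1}$ under the other, $s_i$ exchanges
  them side by side, and $t_i$ turns $a_i$ through half a revolution. In
  $\B{2n}$ we have
  \[
    r_k=(\sigma_{2k}\cdots\sigma_1)(\sigma_{2k+1}^{-1}\cdots\sigma_2^{-1}),
    \qquad
    u_k=(\sigma_{2k}\cdots\sigma_1)(\sigma_{2k+1}\cdots\sigma_2).
  \]
  So $q_k=(\sigma_2\cdots\sigma_{2k+1})(\sigma_{2k+1}\cdots\sigma_2)$, which
  is the stated push by (B).

  The commutation relations are clear, and by shifting indices it suffices
  to check the others at the lowest index. Both $w=r_k$ and $w=u_k$ satisfy
  $w\sigma_{j+2}=\sigma_jw$ for $1\le j<2k$. Taking $k=1,2$ gives (P2),
  (P4), (P6), (P7), (P11) and half of (P13). Reading the identity for $u_k$
  backwards gives (P8) and the other half. Finally, the full twist on four
  strings equals both
  \[
    \sigma_3^2\cdot\sigma_2\sigma_3^2\sigma_2\cdot
    \sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1=t_2^2\,q_1t_1q_1\,t_1
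    \quad\text{and}\quad
    (t_1t_2s_1)^2=t_2^2\,t_1s_1^2\,t_1 ,
  \]
  which gives \eqref{nine}.
\end{proof}

From now on $\G$ acts on chords through $\phi$. Let $F$ be the subgroup of
$\G$ generated by the $s_i$ and $t_i$. It permutes the $d_i$ transitively.

\begin{proposition}\label{framed}
  The map $\phi$ takes $F$ isomorphically onto the stabiliser of $v_0$ in
  $\B{2n}$. The stabiliser of $d_1$ in $F$ is
  $F_1=\langle s_1^2,s_2,\ldots,s_{n-1},t_1,\ldots,t_n\rangle$.
\end{proposition}
\begin{proof}
  Collapsing each $d_i$ to a point maps the stabiliser of $v_0$ to $\B n$,
  and takes the $\phi(s_i)$ to the Artin generators. A class in the kernel
  can be supported inside the curves $c_i$, so the kernel is free abelian on
  the $\phi(t_i)$. Hence $\phi(F)$ is the whole stabiliser.

  By (P12)--(P14), an element of $F$ can be written as
  $t_1^{m_1}\cdots t_n^{m_n}w$ with $w$ a word in the $s_i$. If its image is
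  trivial then $w$ is trivial in $\B n$, hence in $\G$ by (P3) and (P4), and
  then every $m_i$ is zero. The description of $F_1$ follows from (A).
\end{proof}

\begin{lemma}\label{commute}
  In $\G$ the element $q_k$ commutes with $p_j$ and $s_j$ for
  $j\ne1,k+1$, and with $t_j$ for $j\ne1$.
\end{lemma}
\begin{proof}
  Let $w$ be $r_k$ or $u_k$. It commutes with all generators of index at
  least $k+2$. By (P1)--(P7) we have $wp_j=p_{j-1}w$ and $ws_j=s_{j-1}w$
  for $2\le j\le k$. By (P10)--(P13) we have $wt_j=t_{j-1}w$ for
  $2\le j\le k+1$. These shifts cancel in $r_k^{-1}u_k$.
\end{proof}

Now let
\[ A=\langle t_1^2,q_1,\ldots,q_{n-1}\rangle\le\G
   \qquad\text{and}\qquad L=AF_1 . \]

\begin{lemma}\label{comb}
  The set $L$ is a subgroup of $\G$.
\end{lemma}
\begin{proof}
  Put $x_k=q_{k-1}^{-1}q_k=u_{k-1}^{-1}(p_k^{-1}s_k)u_{k-1}$, so that
  $t_1^2,x_1,\ldots,x_{n-1}$ also generate $A$. By (P4) and (P8) we have
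  $s_k^{-1}(p_{k+1}^{-1}s_{k+1})s_k=s_{k+1}(p_k^{-1}s_k)s_{k+1}^{-1}$.
  Since $s_{k+1}$ commutes with $u_{k-1}$, it follows that
  \begin{equation}\label{shift}
    x_{k+1}=s_{k+1}x_ks_{k+1}^{-1}.
  \end{equation}

  We first show that
  $M=\langle s_1^2,s_2,\ldots,s_{n-1},t_1^2,t_2,\ldots,t_n\rangle$
  normalises $A$. The element $t_1^2$ lies in $A$, and $t_2,\ldots,t_n$
  centralise $A$ by Lemma~\ref{commute}. For $k\ge1$, the same lemma and
  \eqref{shift} show that conjugation by $s_{k+1}$ fixes $t_1^2$ and the
  $q_j$ with $j\ne k$, and sends
  \[ q_k=q_{k-1}x_k\ \longmapsto\ q_{k-1}x_{k+1}=q_{k-1}q_k^{-1}q_{k+1}. \]
  So $s_{k+1}$ normalises $A$.

  It remains to consider $s_1^2$, which commutes with $t_1$ by (P13). By
  \eqref{nine} we have $t_1^2s_1^2=(t_1x_1)^2=(x_1t_1)^2$, and this element
  commutes with $x_1$. Thus $s_1^2x_1s_1^{-2}=t_1^{-2}x_1t_1^2$. Next,
  \[
    s_1^2x_2s_1^{-2}=s_1(p_2^{-1}s_2)s_1^{-1}=s_2^{-1}x_1s_2=x_1x_2x_1^{-1}.
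  \]
  The second equality uses (P4) and (P6). The third holds because $s_2$
  commutes with $q_2=x_1x_2$ and $s_2^{-1}x_2s_2=x_1$. Conjugating by
  $s_k\cdots s_3$ gives $s_1^2x_ks_1^{-2}=x_1x_kx_1^{-1}$ for all $k\ge2$.
  So $s_1^2$ normalises $A$ too.

  Therefore $AM$ is a group, and by \eqref{shift} it is generated by $M$ and
  $q_1$. The element $t_1$ centralises $M$, its square lies in $M$, and
  $t_1q_1t_1^{-1}=q_1^{-1}s_1^2$ by \eqref{nine}. So $t_1$ normalises $AM$,
  and $L=AM\langle t_1\rangle$ is a group.
\end{proof}

Define $Y=\G/F$, $y_0$ and $\pi\colon Y\to\X$ as in Section~\ref{method}.
Note that $L$ preserves the set $\{d_2,\ldots,d_n\}$.

\begin{proposition}\label{one}
  The map $\pi$ takes the orbit $Ly_0$ bijectively onto the set of all
  systems $\{E,d_2,\ldots,d_n\}$ in which $E$ is a chord from $1$ to $2$
  missing $d_2,\ldots,d_n$. In particular these are all cut systems.
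\end{proposition}
\begin{proof}
  We have $Ly_0=Ay_0$. Let $\Sigma$ be the plane with the point $1$ and the
  chords $d_2,\ldots,d_n$ removed. By (B) and Lemma~\ref{hom}, the $n$
  generators of $A$ map to a free basis of the group of pushes along loops
  in $\Sigma$. Hence $\phi$ maps $A$ isomorphically onto this group.

  Given $E$, make it agree with $d_1$ near the point $1$. Drag the point $2$
  back along $E$ into this common part, and then out along $d_1$. This is a
  push along a loop in $\Sigma$, and it takes $E$ to $d_1$. So $\pi(Ay_0)$
  is the stated set.

  For injectivity we show that any $a\in A$ fixing $v_0$ lies in $F$. The
  pure braid $\phi(a)$ becomes trivial when its second string is deleted.
  So it lies in the kernel of the collapsing map of
  Proposition~\ref{framed}, and equals $\phi(t_1^{m_1}\cdots t_n^{m_n})$
  with all $m_i$ even. Deleting the second string shows that
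  $m_2=\cdots=m_n=0$. As $\phi$ is injective on $A$, we get
  $a=t_1^{m_1}\in F$.
\end{proof}

\section{Proving the presentation}\label{proof}

A \emph{replacement} for a chord $D$ of a cut system $v$ is a chord $D'$
with the same ends that misses the other chords of $v$. Exchanging $D$ for
$D'$ gives a cut system, by Proposition~\ref{one} and the action of $\Hil$.
We can now lift this operation to $Y$.

\begin{definition}
  Let $y\in Y$, let $D\in\pi(y)$ and let $D'$ be a replacement for $D$.
  Choose $g\in\G$ with $gy_0=y$ and $gd_1=D$. Define $y[D\to D']$ to be the
  unique point of $gLy_0$ lying over $(\pi(y)\setminus\{D\})\cup\{D'\}$.
\end{definition}

Such a $g$ exists because $F$ is transitive on the $d_i$. It is unique up to
right multiplication by $F_1\subset L$, so the set $gLy_0$ does not depend
on it. The operation commutes with the action of $\G$. If
$y[D\to D']=g\ell y_0$ with $\ell\in L$, then $g\ell d_1=D'$ and
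$g\ell L=gL$. Hence, for any replacements $D'$ and $D''$,
\begin{equation}\label{triangle}
  y[D\to D]=y,\qquad y[D\to D'][D'\to D'']=y[D\to D''].
\end{equation}

Let $e_k=q_kd_1$, so that $q_ky_0=y_0[d_1\to e_k]$. For $k\ge1$ the chords
$d_1$ and $e_k$ bound a disc containing exactly $d_2,\ldots,d_{k+1}$; see
Figure~\ref{fig}.

\begin{figure}[!htb]
  \centering
  \begin{tikzpicture}
    \foreach \i in {1,...,5}{
      \draw[very thick] (2*\i-1,0)--(2*\i,0);
      \fill (2*\i-1,0) circle (2pt);
      \fill (2*\i,0) circle (2pt);
      \node[above] at (2*\i-0.5,0) {$d_{\i}$};}
    \draw (1,0) .. controls (1,1.7) and (6.7,1.7) .. (6.7,0)
                .. controls (6.7,-1.3) and (2,-1.3) .. (2,0);
    \foreach \x in {3,7}{
      \draw[dashed] (\x,0) .. controls (\x,1.1) and (\x+3.35,1.1)
        .. (\x+3.35,0) .. controls (\x+3.35,-0.8) and (\x+1,-0.8)
        .. (\x+1,0);}
    \node at (1.4,1.1) {$e_2$};
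  \end{tikzpicture}
  \caption{The chord $e_2$ and, dashed, the two positions of $e'$ when
    $k=2$ and $l=1$}\label{fig}
\end{figure}

\begin{lemma}\label{square}
  Let $D'$ and $E'$ be replacements for distinct chords $D,E\in\pi(y)$, and
  suppose that no two of $D,D',E,E'$ cross. Then
  \[ y[D\to D'][E\to E']=y[E\to E'][D\to D']. \]
\end{lemma}
\begin{proof}
  We may assume that $D'\ne D$ and $E'\ne E$. Then $D\cup D'$ and $E\cup E'$
  are disjoint simple closed curves, and by symmetry we may assume that the
  first is not inside the second. Let them enclose $k$ and $l$ other chords
  of $\pi(y)$ respectively. Put $j=2$ if the second is inside the first, in
  which case $l<k$, and put $j=k+2$ otherwise.

  Let $f=(s_1\cdots s_{n-1})^{j-1}$, $q'=fq_lf^{-1}$ and $e'=q'd_j$. By
  (P3)--(P5) and (P8), $q'$ is the word $q_l$ with every index raised by
  $j-1$. So $e'$ is a translate of $e_l$, and $d_j\cup e'$ encloses
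  $d_{j+1},\ldots,d_{j+l}$. Since $f\in F$ and $fd_1=d_j$, we have
  $q'y_0=y_0[d_j\to e']$.

  By change of coordinates, some braid takes $v_0$ to $\pi(y)$ and takes
  $d_1,e_k,d_j,e'$ to $D,D',E,E'$. By Proposition~\ref{framed} this braid is
  $\phi(g)$ for some $g$ with $gy_0=y$. So we may suppose that $y=y_0$ and
  $(D,D',E,E')=(d_1,e_k,d_j,e')$.

  The indices in $q'$ run from $j$ to $j+l-1$ and so avoid $1$ and $k+1$.
  By Lemma~\ref{commute}, $q_k$ and $q'$ commute in $\G$. As $q_k$ fixes
  $d_j$ it also fixes $e'$, and as $q'$ fixes $d_1$ it also fixes $e_k$. The
  two sides of the required equation are therefore $q_kq'y_0$ and
  $q'q_ky_0$, which are equal.
\end{proof}

\begin{theorem}[Tawn]\label{main}
  The map $\phi\colon\G\to\Hil$ is an isomorphism. That is, $\Hil$ is
  generated by the braids $p_i$, $s_i$ and $t_i$ of Lemma~\ref{hom}, and
  \textup{(P1)--(P14)} are defining relations.
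\end{theorem}

By Lemma~\ref{criterion} and Proposition~\ref{framed}, the theorem follows
from two claims.

\begin{claim}
  The map $\pi$ is surjective.
\end{claim}
\begin{proof}
  We use induction on $|v|$, starting from $v_0=\pi(y_0)$. If $v\ne v_0$,
  Lemma~\ref{surgery} with $V=\{v\}$ gives a replacement $D^*$ for some
  $D\in v$, and the resulting cut system $v^*$ has $|v^*|<|v|$. So
  $v^*=\pi(y)$ for some $y$, and $v=\pi(y[D^*\to D])$.
\end{proof}

\begin{claim}
  The map $\pi$ is injective.
\end{claim}
\begin{proof}
  By equivariance it is enough to show that $\pi(y)=v_0$ implies $y=y_0$.

  Call two points of $Y$ \emph{adjacent} if they have the form $z$ and
  $z[E\to E']$, where $E$ and $E'$ do not cross and may be equal. This
  relation is $\G$-invariant, and it is symmetric by \eqref{triangle}. The
  point $y_0$ is adjacent to $q_1y_0$. Moreover $F$ and $q_1$ generate $\G$,
  by (P8) and the equation $p_1=s_1q_1^{-1}$. So there is a sequence
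  $y_0,y_1,\ldots,y_m=y$ in which consecutive points are adjacent. Put
  $v_i=\pi(y_i)$ and choose the sequence so that $\sum_i|v_i|$ is as small
  as possible.

  Suppose the sum is positive. Apply Lemma~\ref{surgery} to
  $\{v_0,\ldots,v_m\}$ to get $D$ and $D^*$. The chord $D^*$ is a
  replacement for $D$ in each $v_i$ that contains $D$. Put
  $y_i^*=y_i[D\to D^*]$ for these $i$, and $y_i^*=y_i$ for the rest. This
  lowers the sum. It does not move $y_0$ or $y_m$, because $|D|>0$ and so
  $D\notin v_0$.

  We check that consecutive points stay adjacent. Let
  $y_{i+1}=y_i[E\to E']$, where $E$ and $E'$ do not cross. There is nothing
  to prove if $E=E'$, or if $D$ lies in neither $v_i$ nor $v_{i+1}$. Two
  cases remain.
  \begin{itemize}
  \item The chord $D$ lies in both. Then neither $v_i$ nor $v_{i+1}$ crosses
    $D^*$, and Lemma~\ref{square} gives $y_{i+1}^*=y_i^*[E\to E']$.
  \item The chord $D$ lies in just one, which by symmetry we take to be
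    $v_i$. Then $D=E$, so $v_{i+1}$ does not cross $D$, and hence $E'$ does
    not cross $D^*$. By \eqref{triangle}, $y_{i+1}^*=y_i^*[D^*\to E']$.
  \end{itemize}
  This contradicts the choice of the sequence, so the sum is zero and every
  $v_i$ is $v_0$. Each step then has $E'=E$, and $y=y_0$ by
  \eqref{triangle}.
\end{proof}

\end{document}
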